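\documentclass{article}
\usepackage{amsmath}
\usepackage{amsfonts}
\usepackage{amssymb}
\newtheorem{theorem}{Theorem}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newenvironment{proof}[1][Proof]{\textbf{#1.} }{\ \rule{0.5em}{0.5em}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Fn}{\mathfrak{F}_{n}}
\newcommand{\CS}{C(S_{q}^{2n+1})}

\begin{document}

\title{A Direct Groupoid Realization Of Quantum Spheres}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We give a short proof, based on the Stone--Weierstrass theorem, of Sheu's
theorem that the C*-algebra of the quantum sphere $S_{q}^{2n+1}$ is the
C*-algebra of an explicit groupoid.
\end{abstract}

\section{Introduction}

It has been known since the work of Muhly and Renault \cite{MRe} and of Curto
and Muhly \cite{CuM} that Wiener--Hopf operators and weighted shifts in
several variables can be usefully regarded as functions on a groupoid
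\cite{Re}. The C*-algebra $\CS$ of the Vaksman--Soibelman quantum sphere
\cite{VaSo} is generated by such shifts, and in this way Sheu embedded it in
the C*-algebra of a Toeplitz groupoid $\mathcal{F}^{n}$ \cite{Sh:cqg}. He
then found a subquotient $\Fn$ of $\mathcal{F}^{n}$ with
$\CS\simeq C^{*}(\Fn)$ \cite{Sh:qs}. This groupoid has since been used to
study projective modules \cite{Sh:pr}, and it also arises in geometric
quantization \cite{BCQT}.

We know of three proofs of this isomorphism. Sheu's is an induction on $n$.
It describes the boundary quotient of $\CS$ as a pull-back over the faces of
the unit space, and then compares extensions by the ideal
$C(\mathbb{T})\otimes\mathcal{K}$. Sundar \cite{Su} first passes to $q=0$ by
a result of \cite{PaSu}. He then determines the tight characters of an
inverse semigroup of partial isometries and identifies its groupoid of germs
with $\Fn$, which gives the theorem for the reduced C*-algebra. The third
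proof combines Hong and Szyma\'{n}ski's description of $\CS$ as a graph
algebra \cite{HoSz}, the groupoid model of graph algebras \cite{KPRR}, and
D'Andrea's isomorphism of the path groupoid with $\Fn$ \cite{Da:gg}. At
$q=0$, groupoid models for a much larger class of homogeneous spaces have
recently been given by Sims and Yuncken \cite{SiYu}.

In this paper, we observe that it is easier to keep both $n$ and $q>0$ fixed.
After a linear change of coordinates, the $n+1$ generators of $\CS$ become
nowhere vanishing functions on $n+1$ open bisections that generate $\Fn$.
Since $q\neq0$, their absolute values separate the points of the unit space,
and the theorem follows from the Stone--Weierstrass theorem. No induction on
$n$, exact sequence, inverse semigroup or graph algebra is needed, and there
is no second groupoid to be compared with $\Fn$. Our starting point is the
faithful representation of $\CS$ that is quoted in both \cite{Sh:qs} and
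\cite{Su}. For completeness we also prove its faithfulness.

The individual tools are known. Averaging over a torus onto a commutative
subalgebra is applied to quantum spheres in \cite{MiKa,Da:rev}. The unit
space of $\Fn$ is described by partial sums in \cite{Da:gg}, and the regular
representation at the origin is used in \cite{Su}. Our argument with closed
ideals is the usual one for relating subalgebras generated by normalizers to
open subgroupoids; compare \cite{BEFPR,Ko}. What we add is that these tools,
applied directly to the original generators, are enough.

\section{Quantum sphere and weighted shifts}

Fix $n\geq1$ and $0<q<1$. (In the convention where $q>1$, replace $q$ by
$q^{-1}$.) Let $\overline{\Z}_{\geq}=\Z_{\geq}\cup\{\infty\}$ be the
one-point compactification of the nonnegative integers, and let
$F=\overline{\Z}_{\geq}^{n}$. We give every $w\in F$ an extra coordinate
$w_{n+1}=\infty$. With $q^{\infty}=0$, the formulas $h_{0}=1$ and
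\[
h_{i}(w)=q^{2(w_{1}+\dots+w_{i})},\qquad
a_{i}(w)=q^{w_{1}+\dots+w_{i-1}}\sqrt{1-q^{2w_{i}+2}}\qquad(1\leq i\leq n+1)
\]
define continuous functions on $F$, and
\begin{equation}
a_{i}^{2}=h_{i-1}-q^{2}h_{i}.\label{ah}
\end{equation}
Let $e_{1},\dots,e_{n+1}$ be the standard basis of $\Z^{n+1}$. Put
$M=\Z_{\geq}^{n}\times\Z$, and let $\delta_{m}$ be the standard basis vectors
of $\ell^{2}(M)$, with $\delta_{m}=0$ for $m\notin M$. The points
$\bar{m}=(m_{1},\dots,m_{n},\infty)$ with $m\in M$ are dense in $F$.

The algebra $\CS\subset C(SU(n+1)_{q})$ is generated by the last row of the
fundamental matrix. We recall from \cite{VaSo} that the entries
$u_{1},\dots,u_{n+1}$ of this row, suitably ordered and normalized, satisfy
\begin{equation}
\begin{gathered}
u_{j}u_{i}=qu_{i}u_{j}\quad(i<j),\qquad
u_{i}^{*}u_{j}=qu_{j}u_{i}^{*}\quad(i\neq j),\\
u_{i}^{*}u_{i}=u_{i}u_{i}^{*}+(1-q^{2})\sum_{j>i}u_{j}u_{j}^{*},\qquad
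\sum_{j}u_{j}u_{j}^{*}=1,
\end{gathered}\label{rel}
\end{equation}
and that $\CS$ has a unital representation $\pi$ on $\ell^{2}(M)$ given by
\[
\pi(u_{i})\delta_{m}=a_{i}(\bar{m})\,\delta_{m+e_{i}}.
\]
If $m$ is relabeled as $(m_{1}+\dots+m_{n+1},m_{1},\dots,m_{n})$, these are
the operators
$t\otimes\gamma\otimes\dots\otimes\gamma\otimes\alpha^{*}\otimes1\otimes
\dots\otimes1$ of \cite{Sh:cqg,Sh:qs}; see \cite[Section 3]{Su}.

We use the following standard test for faithfulness.

\begin{lemma}\label{avg}
Let $A$ be a C*-algebra that is the closed linear span of subspaces $A_{x}$,
$x\in\Z^{n+1}$, and let $\beta$ be an action of $\mathbb{T}^{n+1}$ on $A$
with $\beta_{t}(a)=t^{x}a$ for $a\in A_{x}$. Let $\rho$ be a representation
of $A$ on $\ell^{2}(M)$ with
$\rho(A_{x})\delta_{m}\subset\mathbb{C}\delta_{m+x}$ for all $x$ and all
$m\in M$. If $\rho$ is isometric on $A_{0}$, then $\rho$ is faithful.
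\end{lemma}

\begin{proof}
The average $E(a)=\int\beta_{t}(a)\,dt$ is a faithful positive map of $A$
into the closure of $A_{0}$. The operator $\rho(E(a))$ is the diagonal part
of $\rho(a)$ for $a$ in each $A_{x}$, and hence for all $a\in A$. So
$\rho(a)=0$ gives $\rho(E(a^{*}a))=0$, then $E(a^{*}a)=0$, and then $a=0$.
\end{proof}

\medskip

The next lemma is the known embedding \cite{Sh:cqg,HoSz} from which
\cite{Sh:qs} and \cite{Su} start. A reader who grants it may go on to
Section 3.

\begin{lemma}\label{faith}
The representation $\pi$ is faithful.
\end{lemma}

\begin{proof}
The universal C*-algebra $A$ of the relations (\ref{rel}) maps onto $\CS$, so
it suffices to show that $\pi$ is faithful as a representation of $A$. Give
$u_{i}$ degree $e_{i}$ and $u_{i}^{*}$ degree $-e_{i}$, let $A_{x}$ be the
span of the words of degree $x$, and let $\beta_{t}(u_{i})=t_{i}u_{i}$. By
Lemma \ref{avg}, we need only show that $\pi$ is isometric on $A_{0}$.

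Put $b_{j}=\sum_{i>j}u_{i}u_{i}^{*}=1-\sum_{i\leq j}u_{i}u_{i}^{*}$, so that
$1=b_{0}\geq\dots\geq b_{n+1}=0$. By (\ref{rel}),
\begin{gather}
u_{i}u_{i}^{*}=b_{i-1}-b_{i},\qquad
u_{i}^{*}u_{i}=b_{i-1}-q^{2}b_{i},\label{ub}\\
b_{j}u_{i}=q^{2}u_{i}b_{j}\quad(i\leq j),\qquad
b_{j}u_{i}=u_{i}b_{j}\quad(i>j).\label{bu}
\end{gather}
In particular $b_{j}$ commutes with each $u_{i}u_{i}^{*}$, so the $b_{j}$
commute. Letters with different indices commute up to nonzero scalars, so a
nonempty word of degree $0$ can be rearranged to contain some
$u_{i}u_{i}^{*}$ or $u_{i}^{*}u_{i}$. We replace this pair using (\ref{ub}),
move the $b_{j}$ to the left using (\ref{bu}), and repeat. Thus every element
of $A_{0}$ is a polynomial $p(b)$ in $b=(b_{1},\dots,b_{n})$.

For a continuous function $f$ on $\mathbb{R}$, (\ref{bu}) gives
\[
f(b_{j})(1-b_{j})=\sum_{i\leq j}u_{i}f(q^{2}b_{j})u_{i}^{*}.
\]
The right side is zero when $f$ is the distance to
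$q^{2}\operatorname{sp}(b_{j})$. Hence
$\operatorname{sp}(b_{j})\subset\{1\}\cup q^{2}\operatorname{sp}(b_{j})$, and
iteration gives
$\operatorname{sp}(b_{j})\subset\{q^{2k}:k\in\overline{\Z}_{\geq}\}$. Since
$b_{1}\geq\dots\geq b_{n}$, the joint spectrum of $b$ lies in $h(F)$, where
$h=(h_{1},\dots,h_{n})$. Comparing (\ref{ah}) with (\ref{ub}), we also get
$\pi(b_{j})\delta_{m}=h_{j}(\bar{m})\delta_{m}$. Therefore
\[
\|p(b)\|\leq\sup_{w\in F}|p(h(w))|=\sup_{m\in M}|p(h(\bar{m}))|
=\|\pi(p(b))\|,
\]
as required.
\end{proof}

\section{The groupoid and its generators}

We first recall Sheu's groupoid \cite{Sh:qs}. The Toeplitz groupoid
$\mathcal{F}^{n}$ consists of the triples $(z,x,w)\in\Z\times\Z^{n}\times F$
with $w+x\in F$. Such a triple is an arrow from $w$ to $w+x$, and the
components $(z,x)$ add under composition. The subgroupoid $\widetilde{\Fn}$
is defined by the conditions
\[
w_{i}=\infty\ \Longrightarrow\ z+x_{1}+\dots+x_{i}=0\text{ and }
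x_{i+1}=\dots=x_{n}=0\qquad(1\leq i\leq n).
\]
Write $w\sim w'$ if $w$ and $w'$ agree up to and including their first
infinite coordinate. Then $\Fn$ is obtained from $\widetilde{\Fn}$ by
identifying $(z,x,w)$ with $(z,x,w')$ whenever $w\sim w'$, and it carries the
quotient topology. We denote classes by their representatives.

The unit space of $\Fn$ is $X=F/\!\sim$. We have $w\sim w'$ exactly when $w$
and $w'$ have the same partial sums. So the $h_{i}$ and $a_{i}$ are
continuous functions on $X$, and \emph{the $h_{i}$ separate the points of
$X$}. In particular, the compact space $X$ is Hausdorff.

Now we replace the coordinate $z$ by
\[
x_{n+1}=-z-x_{1}-\dots-x_{n}.
\]
An arrow becomes a pair $(x,w)\in\Z^{n+1}\times F$, and the conditions above
say simply that $x_{j}=0$ for all $j>i$ whenever $w_{i}=\infty$. Thus, if
$x_{l}$ is the last nonzero entry of $x$, then $(x,w)\in\widetilde{\Fn}$ if
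and only if $w$ lies in
\[
D_{x}=\{w\in F:\ w_{j}<\infty\text{ for }j<l,\text{ and }
w_{j}+x_{j}\geq0\text{ for }j\leq l\}.
\]
We put $D_{0}=F$. Each $D_{x}$ is open and is a union of $\sim$-classes, and
translation by $x$ is a homeomorphism $D_{x}\rightarrow D_{-x}$ that
preserves $\sim$. Hence $\Fn$ is the topological disjoint union of the sets
\[
G_{x}=\{x\}\times(D_{x}/\!\sim),\qquad x\in\Z^{n+1},
\]
and the source and range maps each take $G_{x}$ homeomorphically onto an open
subset of $X$. So $\Fn$ is a locally compact Hausdorff \'{e}tale groupoid.
Its full C*-algebra $C^{*}(\Fn)$ is a completion of the convolution algebra
$C_{c}(\Fn)=\bigoplus_{x}C_{c}(G_{x})$, and contains $C_{c}(G_{0})=C(X)$ as
a unital C*-subalgebra \cite{Re}.

For $f\in C_{c}(G_{x})$ and $g\in C_{c}(G_{y})$, the product $f*g$ is
supported in $G_{x}G_{y}\subset G_{x+y}$, the adjoint $f^{*}$ is supported in
$G_{x}^{-1}=G_{-x}$, and
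\begin{equation}
(f*g)(\xi\eta)=f(\xi)g(\eta),\qquad f^{*}(\xi^{-1})=\overline{f(\xi)}
\label{conv}
\end{equation}
for $\xi\in G_{x}$ and any $\eta\in G_{y}$ composable with it. In particular
$\|f\|^{2}=\|f^{*}*f\|=\|f\|_{\infty}^{2}$. So $C_{0}(G_{x})$ is a closed
subspace of $C^{*}(\Fn)$, and (\ref{conv}) extends to these subspaces by
continuity.

\begin{theorem}[Sheu]
The C*-algebras $\CS$ and $C^{*}(\Fn)$ are isomorphic.
\end{theorem}

\begin{proof}
The arrows with source $\bar{0}$ are the $(m,\bar{0})$ with $m\in M$. So the
regular representation $\lambda$ of $C^{*}(\Fn)$ at $\bar{0}$ acts on
$\ell^{2}(M)$, by
\begin{equation}
\lambda(f)\delta_{m}=f(x,\bar{m})\,\delta_{m+x}\qquad(f\in C_{0}(G_{x})),
\label{reg}
\end{equation}
where the right side is $0$ if $m+x\notin M$. It is isometric on $C(X)$,
since the points $\bar{m}$ are dense. Multiplication by $t^{x}$ on
$C_{c}(G_{x})$ defines the usual dual action of $\mathbb{T}^{n+1}$ on
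$C^{*}(\Fn)$, so $\lambda$ is faithful by Lemma \ref{avg}.

The set $D_{e_{i}}=\{w:w_{1},\dots,w_{i-1}<\infty\}$ is exactly the set where
$a_{i}\neq0$. Since $a_{i}$ is continuous on the compact space $X$, the
formula
\[
v_{i}(e_{i},w)=a_{i}(w)
\]
defines an element $v_{i}\in C_{0}(G_{e_{i}})$ that \emph{vanishes nowhere on
$G_{e_{i}}$}. By (\ref{reg}), $\lambda(v_{i})=\pi(u_{i})$. As $\pi$ and
$\lambda$ are faithful, $u_{i}\mapsto v_{i}$ is an isomorphism of $\CS$ onto
the C*-subalgebra $B\subset C^{*}(\Fn)$ generated by $1,v_{1},\dots,v_{n+1}$.
It remains to show that $B$ contains every $C_{0}(G_{x})$.

By (\ref{conv}) and (\ref{ah}), $v_{i}^{*}*v_{i}=h_{i-1}-q^{2}h_{i}$. Since
$h_{0}=1$ and $q\neq0$, all the $h_{i}$ belong to $B$. They separate points,
so $C(X)\subset B$ by the Stone--Weierstrass theorem.

Now let $x\neq0$, with last nonzero entry $x_{l}$, and put
$J=B\cap C_{0}(G_{x})$. If we regard $G_{x}$ as an open subset of $X$ through
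the source map, then right convolution by $C(X)$ is pointwise multiplication.
So $J$ is a closed ideal of the commutative algebra $C_{0}(G_{x})$, and it
suffices to show that the functions in $J$ have no common zero.

Given $(x,w)\in G_{x}$, go from $w$ to $w+x$ by taking $|x_{i}|$ steps
$\operatorname{sgn}(x_{i})e_{i}$ for $i=1,\dots,l$ in turn. (A step along an
infinite coordinate is a loop.) The $j$-th coordinate always stays between
$w_{j}$ and $w_{j}+x_{j}$, so it is nonnegative, and it is finite if $j<l$.
Hence each step is an arrow in $G_{e_{i}}$ or in $G_{e_{i}}^{-1}$, and the
composite of these arrows is $(x,w)$. The corresponding product of the
$v_{i}$ and $v_{i}^{*}$ lies in $J$, and by (\ref{conv}) it is nonzero at
$(x,w)$. Thus $J=C_{0}(G_{x})$, and $B=C^{*}(\Fn)$.
\end{proof}

\medskip

Since neither $\Fn$ nor $\lambda$ involves $q$, we recover the following
result of \cite{Sh:qs}.

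\begin{corollary}
The operator algebra $\pi(\CS)=\lambda(C^{*}(\Fn))$ is the same for all
$0<q<1$, and hence so is the isomorphism class of $\CS$.
\end{corollary}

We note that the proof also locates $\CS$ inside $C^{*}(\mathcal{F}^{n})$, as
Sheu's does. Formula (\ref{reg}) defines a representation of
$C^{*}(\mathcal{F}^{n})$ as well, again faithful by Lemma \ref{avg}, and we
identify $C^{*}(\mathcal{F}^{n})$ with its image. Pulling $f\in C_{c}(\Fn)$
back to $\widetilde{\Fn}$ and extending it by zero to $\mathcal{F}^{n}$ does
not change the operator (\ref{reg}). So $\pi(\CS)$ is the closure in
$C^{*}(\mathcal{F}^{n})$ of the functions obtained in this way, which is the
equality $\CS=\iota_{n}\eta_{n}(C^{*}(\Fn))$ of \cite{Sh:qs}.

\end{document}
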